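# One finite test for stable and Morse subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Kim gave algorithms that detect stable and Morse subgroups of mapping class groups, right-angled Artin groups and toral relatively hyperbolic groups, with a separate construction for each class. We derive all three of her theorems from one test, which checks the definition of a Morse subgroup for one quasigeodesic constant in one finite ball. The only subroutine is a solution of the word problem. A homomorphism to $\mathbb Z$ replaces her Dehn filling argument.

## 1. Introduction

Let $G$ have word length $|\cdot|$, word metric $d$, and balls $B_r$ about $1$. All intervals are intervals of integers. A **$\lambda$-path** is a discrete quasigeodesic, that is, a map $p$ from an interval to $G$ with
$$d(p(t),p(t+1))\le\lambda,\qquad |s-t|\le\lambda\, d(p(s),p(t))+\lambda .$$

A subgroup $H$ is **Morse** if, for each $\lambda$, all $\lambda$-paths with endpoints in $H$ lie in a bounded neighbourhood of $H$. It is **stable** if it is finitely generated and undistorted and, for each $\lambda$, any two $\lambda$-paths with the same endpoints in $H$ are at uniformly bounded Hausdorff distance. Stable subgroups and finite-index subgroups are Morse.

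We consider three classes of groups.

- **(M)** Mapping class groups, extended or not, of connected oriented finite-type surfaces with $\chi<0$, other than the once-punctured torus and the four-punctured sphere.
- **(R)** Right-angled Artin groups of finite connected graphs that have at least two vertices and are not joins.
- **(T)** Toral relatively hyperbolic groups: finitely generated torsion-free groups that are hyperbolic relative to a finite, possibly empty, family of non-cyclic free abelian subgroups of finite rank.

The following combines Theorems A, B and C of [Kim].

**Theorem 1 (Kim).** *Fix $G$ in one of these classes. The input is a finite set generating a subgroup $H$.*

1. *There is an algorithm that halts exactly when $H$ is Morse.*
2. *There is an algorithm that halts exactly when $H$ is stable.*
3. *Stability is decidable for undistorted $H$. In class (R) it is decidable for all $H$.*
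4. *In class (T), being Morse is decidable for undistorted $H$.*

No distortion constant is supplied with the input. As in [Kim], constants depending only on $G$ are built into the algorithms. The mapping class group of the thrice-punctured sphere is finite, so all its subgroups are stable, and we set it aside.

### Previous proofs

Kapovich [Kap] gave an algorithm detecting quasiconvexity in hyperbolic groups. Kim treats the three classes separately.

- For (M), she uses algorithms for distance in the curve graph, the Bestvina–Handel algorithm, coset enumeration, and her classification of Morse subgroups [Kim2].
- For (R), she uses the star metric or an enumeration of cube complexes, together with coset enumeration and the corresponding classification.
- For (T), she uses the Stallings-graph algorithms of Kharlampovich, Miasnikov and Weil [KMW]. For part 4, the hardest part, she runs them in Dehn fillings of $G$.

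There are two later routes to part 4. Carstensen [Car] computes the peripheral structure of a relatively quasiconvex subgroup, in greater generality, using effective bounded coset penetration and distortion estimates. As he reports, a later version of Kim's paper detects relative quasiconvexity by enlarging $H$ to an amalgam to which [KMW] applies. This enlargement is due to Manning and Martínez-Pedroza [MMP], and Kharlampovich and Weil [KW] used it for the membership problem.

### What is new

The new result is Theorem 2, a finite test valid in every semihyperbolic group and proved from the definitions. Morse subgroups pass it. A subgroup that passes it comes with a finite presentation, a distortion bound and a height bound. In our three classes, these replace all the specialised algorithms above, and the classification of Morse subgroups in (M) and (R) becomes a consequence.

For part 4 we also enlarge $H$. However, the algorithm neither recognises an amalgam nor computes a peripheral structure. It only looks for a homomorphism to $\mathbb Z$.

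The saving is largest in classes (R) and (T). Kim's proof for (M) is short once its inputs are granted. Ours removes its surface algorithms, but uses the later, substantial theorem that mapping class groups are semihyperbolic.

Checking a finite approximation to $H$ against a combing goes back to [Kap]. Related local-to-global principles for paths appear in [RST, DSZ]. Tran [Tra] proved that Morse subgroups have finite height, and our use of height and commuting elements follows [Tra, Kim2].

## 2. Quoted facts

The word problem is solvable in all three classes. Apart from this and textbook facts on mapping class groups [FM], we use the following geometric results.

**Fact A (combing).** *There are an integer $K\ge1$ and $K$-paths $\sigma_{x,y}\colon[0,\ell_{x,y}]\to G$ from $x$ to $y$, for all $x,y\in G$, with the following property. If we put $\sigma_{x,y}(t)=y$ for $t>\ell_{x,y}$, then*
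$$d(\sigma_{x,y}(t),\sigma_{x',y'}(t))\le K\max\{d(x,x'),d(y,y')\}\qquad(t\ge0).$$

This is weak semihyperbolicity. It is a quasi-isometry invariant, and it holds for CAT(0) groups and biautomatic groups [AB]. Groups in (R) are CAT(0), groups in (T) are biautomatic [Reb, AC], and mapping class groups are semihyperbolic [DMS, HHP]. After enlarging $K$, we take $\sigma_{x,x}$ to be the constant path on $[0,1]$. Thus $\ell_{x,y}\ge1$ always.

Define a finite family $\mathcal P$ of finitely generated subgroups as follows.

- In (M), take the stabiliser of one essential curve from each orbit.
- In (R), take the join subgroups $\langle V_1\rangle\times\langle V_2\rangle$. Here $V_1,V_2$ are nonempty sets of vertices, and each vertex of $V_1$ is adjacent to each vertex of $V_2$.
- In (T), take the peripheral subgroups. Their conjugates are the *maximal parabolic subgroups*, and distinct ones intersect trivially.

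**Fact B (criteria, also used by Kim).** *An undistorted subgroup is stable if and only if none of its infinite-order elements is conjugate into a member of $\mathcal P$. In (R), this holds for all finitely generated subgroups.*

*In (T), the members of $\mathcal P$ are Morse. So is every undistorted subgroup that meets each maximal parabolic subgroup $P$ trivially or in a finite-index subgroup of $P$.*

For (M), combine [DT, Theorem 1.1] with [BBKL, Main Theorem]. Recall that an infinite-order element fails to be pseudo-Anosov exactly when a nonzero power fixes a curve. Neither side of the criterion changes on passing to orientation-preserving subgroups. For (R), see [KMT, Theorem 1.1]. For (T), see [DS] and [Tra, Theorem 1.9 and Corollary 1.10].

The last fact is needed only for part 4.

**Fact C (combination).** *Let $G$ be in (T) and let $H$ be undistorted.*

1. *The maximal parabolic subgroups meeting $H$ nontrivially form finitely many $H$-conjugacy classes.*
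2. *For each maximal parabolic subgroup $P$ there is a constant $R$ with the following property. Suppose $H\cap P\le P'\le P$ and all elements of $P'\setminus H$ have length at least $R$. Then $H'=\langle H,P'\rangle$ is undistorted and is naturally isomorphic to $H*_{H\cap P}P'$. Moreover, every parabolic subgroup of $H'$ is conjugate in $H'$ into $H$ or $P'$.*

These are [Hru, Theorem 9.1] and [MP, Theorem 1.1], where they are stated for relatively quasiconvex subgroups. For finitely generated subgroups in class (T), relative quasiconvexity is equivalent to being undistorted [Hru, Theorems 1.4 and 1.5].

## 3. The test

In this section, $G$ is any finitely generated group that has solvable word problem and satisfies Fact A.

Let $H=\langle S\rangle$, where $S$ is finite. We may assume $1\in S=S^{-1}$. For an integer $k\ge0$, put
$$D=K\max\bigl(1,\max_{s\in S}|s|\bigr),\qquad r=k+D,\qquad n=4Kr.$$
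Let $U$ be the smallest subset of $B_{2r}$ that contains $S$ and contains $uv$ whenever $u,v\in U$ and $|uv|\le2r$. It is a computable symmetric subset of $H$. Write $U^n$ for the set of products of $n$ elements of $U$.

> **Test.** The set $S$ *passes at level $k$* if every point of $B_r$ that lies on a $9K$-path with both endpoints in $U^n$ is within $k$ of $U$.

These paths have computably bounded length and step size, so the test is decidable.

**Theorem 2.**

**(a)** *If $H$ is Morse, then $S$ passes at all sufficiently large levels.*

*Now suppose that $S$ passes at level $k$.*

**(b)** *The group $H$ has the finite presentation*
$$\langle\, U\mid u\cdot v=w\ \text{ whenever } u,v,w\in U \text{ and } uv=w \text{ in }G\,\rangle .$$
*Each $h\in H$ is a product of at most $K|h|+K$ elements of $U$. In particular, $H$ is undistorted and membership in $H$ is decidable.*

**(c)** *Suppose an infinite-order element $z\in G$ fixes each member of a finite set of left cosets of $H$. For all large $j$, some point of $\sigma_{1,z^j}$ is within $k$ of all these cosets. In particular, $z$ fixes at most $|B_k|$ cosets.*

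**Proof of (a).** Choose $k_0$ so that all $9K$-paths with endpoints in $H$ stay within $k_0$ of $H$. If $h\in H$ and $|h|\ge2k_0+2$, take an element of $H$ within $k_0$ of a middle vertex of a geodesic from $1$ to $h$. This writes $h$ as a product of two shorter elements of $H$.

For large $k$, the set $U$ contains the finite set $H\cap B_{2k_0+1}$. Induction on length then gives $U=H\cap B_{2r}$. Suppose also that $k\ge k_0$. Each point considered by the test is within $k$ of an element of $H$. That element has length at most $r+k\le2r$, so it lies in $U$. ∎

For (b) and (c), we move the endpoints of a combing path one step at a time. A step may increase its distance from $H$ from $k$ to $r$, and the test brings it back to $k$. We first record a standard rerouting argument.

**Lemma 3.** *Let $p\colon[-a,b]\to G$ be a $K$-path, with $a,b\ge0$. Suppose $d(x,p(-a))\le a/(4K)$ and $d(y,p(b))\le b/(4K)$. Then some $9K$-path from $x$ to $y$ passes through $p(0)$.*

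**Proof.** Given a $\lambda$-path $q$, choose a point $q(s)$ closest to $x$, and replace the part before it by a geodesic from $x$. The result is a $3\lambda$-path. Indeed, let $v$ lie on the geodesic, let $w$ lie on the retained part of $q$, and put $\delta=d(v,w)$. Then $d(v,q(s))\le\delta$, so $d(q(s),w)\le2\delta$. The parameters of $v$ and $w$ therefore differ by at most $\delta+2\lambda\delta+\lambda$.

Apply this operation to $p$ if $x\ne p(-a)$. Then apply it at the other end of the resulting path if $y\ne p(b)$. We obtain a $9K$-path from $x$ to $y$. To see that $p(0)$ survives, note that
$$d(p(s),p(t))>|s-t|/(2K)\quad\text{whenever } |s-t|\ge4K.$$

If the first operation is performed, then $a\ge4K$, and the new geodesic lies within $a/(2K)$ of $p(-a)$. Hence it ends at some $p(s)$ with $s<0$.

If the second is performed, then $b\ge4K$, and its cut point lies within $b/(2K)$ of $p(b)$. So this point is not $p(s)$ for any $s\le0$. Nor is it on the first geodesic, since $d(p(-a),p(b))>(a+b)/(2K)$. ∎

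Assume from now on that $S$ passes at level $k$. Let $\widehat H$ be the abstract group presented in (b), and let $h\mapsto\bar h$ be its natural map onto $H$. This map is injective on $U$, so we regard $U$ as a symmetric subset of $\widehat H$ containing $1$. By the construction of $U$, the set $S$ generates $\widehat H$. Distances involving elements of $\widehat H$ are measured using their images in $G$.

For $h,h'\in\widehat H$, write $h\sim h'$ if $h^{-1}h'\in U$. The closure property of $U$ and the relations of $\widehat H$ give, by induction on $j$:

> **Chain rule.** If $h_0\sim h_1\sim\dots\sim h_j$ and every $h_i$ is within $2r$ of $h_0$, then $h_0\sim h_j$.

A **$\rho$-shadow** of a path $p$ on an interval is a sequence $(h_t)$ in $\widehat H$, indexed by that interval, with $h_t\sim h_{t+1}$ and $d(h_t,p(t))\le\rho$.

**Lemma 4 (tightening).** *Let $(h_t)$ be an $r$-shadow of a $K$-path $p\colon[\alpha,\beta]\to G$.*

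1. *The path $p$ has a $k$-shadow on $[\alpha+n,\beta-n]$.*
2. *If $\bar h_\alpha=p(\alpha)$ and $\bar h_\beta=p(\beta)$, then $p$ has a $k$-shadow on $[\alpha,\beta]$ from $h_\alpha$ to $h_\beta$.*

**Proof.** Fix $t$ in the interval concerned, and put $a=\min(n,t-\alpha)$ and $b=\min(n,\beta-t)$. Then
$$d(h_{t-a},p(t-a))\le a/(4K).$$
If $a=n$, this holds because $r=n/(4K)$. Otherwise we are in case 2 and the distance is zero. The corresponding bound holds at $t+b$.

By Lemma 3, some $9K$-path from $\bar h_{t-a}$ to $\bar h_{t+b}$ passes through $p(t)$. Translation by $\bar h_t^{-1}$ takes its endpoints into $U^n$ and takes $p(t)$ into $B_r$. The test therefore gives $h'_t\sim h_t$ within $k$ of $p(t)$. In case 2, choose $h'_\alpha=h_\alpha$ and $h'_\beta=h_\beta$.

The chain $h'_t\sim h_t\sim h_{t+1}\sim h'_{t+1}$ stays within $k+K+r\le2r$ of its first term. Thus $h'_t\sim h'_{t+1}$. ∎

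**Lemma 5.** *For all $g\in G$ and $h\in\widehat H$, the path $p_h=g^{-1}\sigma_{g,g\bar h}$ has a $k$-shadow from $1$ to $h$.*

**Proof.** This is clear for $h=1$. We pass from $h$ to $hs$, where $s\in S$.

Take a $k$-shadow $(h_t)$ of $p_h$ from $1$ to $h$, and extend it by the constant value $h$. Fact A gives $d(h_t,p_{hs}(t))\le k+D=r$ for all $t\ge0$.

Let $[0,\ell]$ be the domain of $p_{hs}$. Every $h_t$ with $t\ge\ell-1$ is within $r+K\le2r$ of $hs$. For large $T$, the chain rule applied to
$$hs\sim h=h_T\sim h_{T-1}\sim\dots\sim h_{\ell-1}$$
gives $hs\sim h_{\ell-1}$. Hence $h_0,\dots,h_{\ell-1},hs$ is an $r$-shadow of $p_{hs}$ from $1$ to $hs$. Apply Lemma 4(2). ∎

**Proof of (b).** Take $g=1$ in Lemma 5. The path $p_h$ has at most $K|\bar h|+K$ steps, so $h$ is a product of at most that many elements of $U$. If $\bar h=1$, the path has one step. Then $h\in U$, and so $h=1$. Thus $\widehat H\to H$ is an isomorphism. ∎

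**Proof of (c).** Choose $m\ge1$ so that $B_m$ meets all the given cosets. Let $y=z^j$, with $j$ so large that $|y|\ge2m+2Kmn$. Let $gH$ be one of the cosets, with $g\in B_m$. We show that it comes within $k$ of $\sigma_{1,y}(mn)$.

Choose $x_0=g,x_1,\dots,x_m=1$ in $B_m$ with $d(x_i,x_{i+1})\le1$, and put
$$q_i=g^{-1}\sigma_{x_i,\,yx_i}.$$
The endpoints of $q_i$ are at least $2Kmn$ apart, so its domain contains $[0,2mn]$. Since $g^{-1}yg\in H$, Lemma 5 gives a $k$-shadow of $q_0$.

By Fact A, $d(q_i(t),q_{i+1}(t))\le K$, so a $k$-shadow of $q_i$ is an $r$-shadow of $q_{i+1}$. By Lemma 4(1) and induction, $q_i$ has a $k$-shadow on $[in,(2m-i)n]$. For $i=m$, this says that $g^{-1}\sigma_{1,y}(mn)$ is within $k$ of $H$, as required.

Finally, a ball of radius $k$ meets at most $|B_k|$ cosets. ∎

## 4. Proof of Theorem 1, parts 1–3

Suppose $S$ passes at level $k$, and put $N=|B_k|!$. Then:

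> **(†)** If $c\in G$ commutes with an infinite-order element $h\in H$, then $c^N\in H$.

Indeed, $h$ fixes every coset $c^iH$. By Theorem 2(c), the $\langle c\rangle$-orbit of the coset $H$ has at most $|B_k|$ points.

Also, if $H$ contains all conjugates of an infinite-order element, then $H$ has finite index, because that element fixes every coset.

**Proposition 6.** *Let $G$ be in (M), (R) or (T). If $S$ passes at level $k$, then $H$ is Morse, and one can decide from $S$ and $k$ whether $H$ is stable.*

**Proof.** By Theorem 2(b), $H$ is undistorted, so Fact B applies. We can also decide membership in $H$.

**Class (M).** Write $T_\alpha$ for the Dehn twist about a curve $\alpha$, and fix a curve $\alpha_0$. Suppose $H$ is not stable. Then some infinite-order $h\in H$ fixes a curve $\alpha$. Since $h^2$ commutes with $T_\alpha$, (†) gives $T_\alpha^N\in H$.

Twists about disjoint curves commute, and the curve graph is connected. Repeated use of (†) therefore gives $T_\beta^N\in H$ for every curve $\beta$. Thus $H$ contains all conjugates of $T_{\alpha_0}^N$ and has finite index.

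Conversely, if $T_{\alpha_0}^N\in H$, then $H$ is not stable, by Fact B. So $H$ is Morse in either case, and it is stable exactly when $T_{\alpha_0}^N\notin H$.

**Class (R).** Call $g\in G$ *good* if $gv^Ng^{-1}\in H$ for some vertex $v$. By (†) and connectedness of the graph, this then holds for every vertex $v$. Hence $gv^{\pm1}$ is good for every $v$. So if one element is good, all are.

Suppose $H$ is not stable. It contains an element $ga_1a_2g^{-1}$, where $a_i\in\langle V_i\rangle$ for some join and, say, $a_1\ne1$. By (†), $ga_1^Ng^{-1}\in H$. By (†) again, $gv^Ng^{-1}\in H$ for $v\in V_2$. Thus all elements are good. For a fixed vertex $v_0$, the subgroup $H$ therefore contains all conjugates of $v_0^N$ and has finite index.

Conversely, $v_0$ lies in a join subgroup, so $v_0^N\in H$ implies that $H$ is not stable. Again $H$ is Morse, and it is stable exactly when $v_0^N\notin H$.

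**Class (T).** If $H$ meets a maximal parabolic subgroup $P$ nontrivially, then by (†) it contains all $N$th powers in $P$. These form a finite-index subgroup of $P$. Hence $H$ is Morse, by Fact B.

For each $P\in\mathcal P$, fix $z_P\in P\setminus\{1\}$. Fix $\mu$ so that, for each $P\in\mathcal P$, all $K$-paths with endpoints in $P$ stay within $\mu$ of $P$. We claim that $H$ fails to be stable exactly when
$$b^{-1}z_P^Nb\in H\quad\text{for some }P\in\mathcal P\text{ and }b\in B_{k+\mu}.$$
This is a finite check, and by Fact B it implies that $H$ is not stable.

Conversely, if $H$ is not stable, then some nontrivial element $z$ of some $P\in\mathcal P$ fixes a coset of $H$. By Theorem 2(c), this coset comes within $k+\mu$ of $P$. Write it as $pbH$, with $p\in P$ and $b\in B_{k+\mu}$. Since $z$ commutes with $p$, it fixes $bH$. Thus $b^{-1}zb\in H$, and (†) gives $b^{-1}z_P^Nb\in H$. ∎

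**Part 1.** Run the test for $k=0,1,2,\dots$ and halt when $S$ passes. By Theorem 2(a) and Proposition 6, this happens exactly when $H$ is Morse.

**Part 2.** Run part 1. If it halts, use Proposition 6 to decide stability, and halt only if $H$ is stable. This suffices because stable subgroups are Morse.

**Part 3.** The group $G$ is virtually torsion-free, so there is $e\ge1$ such that $g^e=1$ for every torsion element $g$. Run part 2. In parallel, enumerate $h\in H$, $g\in G$ and $p\in\bigcup\mathcal P$, looking for
$$h=gpg^{-1},\qquad h^e\ne1.$$
By Fact B, exactly one process halts if $H$ is undistorted. In class (R), the same holds for every finitely generated $H$. ∎

## 5. Proof of Theorem 1, part 4

**Lemma 7.** *Let $G$ be in (T) and let $H$ be undistorted. Then $H$ fails to be Morse if and only if there exist*

- *a finitely generated Morse subgroup $L\ge H$,*
- *a homomorphism $\varphi\colon L\to\mathbb Z$ vanishing on $H$, and*
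- *commuting elements $a\in H\setminus\{1\}$ and $b\in L$ with $\varphi(b)\ne0$.*

**Proof.** Given these data, no positive power of $b$ lies in $H$. By Theorem 2(a) and (†), $H$ is not Morse.

Conversely, suppose $H$ is not Morse. Call a maximal parabolic subgroup $P$ *deficient for $H$* if $Q=H\cap P$ is nontrivial and has infinite index in $P$. By Fact B, such a $P$ exists. By Fact C(1), there are finitely many up to $H$-conjugacy.

Choose $1\ne C\le P$ with $Q\cap C=1$ so that $P'=Q\times C$ has finite index in $P$. Replacing $C$ by its subgroup of $j$th powers, for large $j$, removes any prescribed finite set of elements from $P'\setminus Q$. By Fact C(2), we may therefore assume that
$$H'=\langle H,C\rangle=H*_Q(Q\times C)$$
is undistorted and has parabolic subgroups as described there. Killing $C$ gives a retraction $H'\to H$, and killing $H$ gives a retraction $H'\to C$.

We claim that $H'$ has fewer conjugacy classes of deficient subgroups than $H$. Let $P_1$ be deficient for $H'$. It is not $H'$-conjugate to $P$, since $P'$ has finite index in $P$. After conjugating in $H'$, the group $H'\cap P_1$ lies in $H$ or in $P'$. The latter would force $P_1=P$. Hence $H'\cap P_1=H\cap P_1$, and $P_1$ is deficient for $H$. So each deficient $H'$-class contains a deficient $H$-class other than that of $P$, which proves the claim.

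Repeat the enlargement until no deficient subgroup remains. The result $L$ is Morse by Fact B, and it retracts onto $H'$. Let $\varphi$ be the composite $L\to H'\to C\to\mathbb Z$, where the last map is nonzero. Take $a\in Q\setminus\{1\}$ and $b\in C$ with $\varphi(b)\ne0$. ∎

**Part 4.** Run part 1 on $S$. In parallel, search for all of the following:

- a finite symmetric set $S'\supseteq S$ and a level at which it passes, with associated set $U'$;
- a function $\varphi\colon U'\to\mathbb Z$ that vanishes on $S$ and satisfies $\varphi(uv)=\varphi(u)+\varphi(v)$ whenever $u,v,uv\in U'$;
- an element $b\in S'$ with $\varphi(b)\ne0$, and a word in $S$ representing a nontrivial element that commutes with $b$.

Each candidate can be checked using the word problem. For a successful candidate, $L=\langle S'\rangle$ is Morse by Proposition 6, and $\varphi$ extends to a homomorphism on $L$ by Theorem 2(b). This gives the data of Lemma 7.

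Conversely, given those data, take a finite symmetric generating set $S'$ of $L$ containing $S$ and $b$. It passes at some level by Theorem 2(a), so the search succeeds.

Thus, for undistorted $H$, the search halts exactly when $H$ is not Morse, and part 1 halts exactly when it is. This completes the proof of Theorem 1. ∎

**Remark.** Kim's corollary that finite index is decidable for undistorted subgroups in class (T) also follows. A non-Morse subgroup has infinite index. If $S$ passes at level $k$ and $H$ has finite index in $G\ne1$, then some infinite-order element fixes every coset, so the index is at most $|B_k|$. It therefore suffices to explore the coset graph, using the membership algorithm, until it closes up or has more than $|B_k|$ vertices.
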